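\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ncS}{\mathcal{S}}
\newcommand{\ncM}{\mathcal{M}}
\newcommand{\ncL}{\mathcal{L}}
\newcommand{\type}{\operatorname{type}}

\begin{document}

\title{Partitioning Schedules by Breaking Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer and Klivans proved that the solution space of a scheduling problem is partitionable whenever the problem is a disjoint disjunction of almost open conjunctions of one dimension. Their argument rests on regular triangulations and line shellings. We give a short proof that only sorts the jobs, with ties decided by a point that violates the one weak inequality of a conjunction.

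The resulting half-open simplices are described explicitly by descent sets. We also derive the positivity of the fundamental expansions and of the $h^*$-vector, and include the polynomiality and Hilbert series theorems.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ jobs are to be given times $x_1,\ldots,x_n$. Following Breuer and Klivans~\cite{BK}, we call any boolean combination $S$ of comparisons $x_i\le x_j$ a \emph{scheduling problem}. Its solutions in the open unit cube form a union of open simplices, the \emph{allowed configuration} of $S$.

Our subject is the main structural theorem of~\cite{BK}, their Theorem~4.2. Call a conjunction \emph{almost open} if it can be written with at most one weak inequality. The theorem says that if $S$ is a disjoint disjunction of almost open conjunctions of dimension $d$, then its allowed configuration splits into half-open simplices of dimension $d$. The partitionability and positivity results for decision trees are consequences. The proof in~\cite{BK} uses line shellings of regular triangulations. It is the only proof we have found in the literature, and Guo and Klivans~\cite[Theorem~6.3]{GK} appeal to it again for their recent analogue in type~$D$.

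We replace this machinery by a rule for breaking ties. Take a point that satisfies the strict inequalities of a conjunction and violates the weak one, and number the jobs from latest to earliest at that point. Now sort the jobs of any schedule by time, breaking ties by number. The sorted list alone decides whether the conjunction holds, and the schedules with a given sorted list form a half-open simplex.

The sorting step is classical. It is Stanley's proof of the fundamental lemma of $(P,\omega)$-partitions~\cite[Lemma~6.1]{Stanley}, which develops ideas of MacMahon and Knuth; see Gessel's survey~\cite{GesselSurvey}, and see~\cite{FP} for the formulation by sorting pairs. In~\cite{BK}, $(P,\omega)$-partitions appear as one example of the theory. What we add is the choice of numbering, which shows that \emph{every} almost open conjunction is an instance of this example.

Sections~\ref{sec:prelim} and~\ref{sec:hilbert} fix notation and, for completeness, recover the polynomiality and Hilbert series theorems of~\cite{BK} by the usual direct count. Section~\ref{sec:part} contains the new proof, which uses neither of these theorems nor any cited result, and then deduces positivity.

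\section{Preliminaries and Scheduling Polynomials}
\label{sec:prelim}

Let $[n]=\{1,\ldots,n\}$ with $n\ge1$. An \emph{ordered set partition} $\Phi=\Phi_1|\cdots|\Phi_d$ of $[n]$ is a list of disjoint non-empty blocks with union $[n]$. We write $\Psi\le\Phi$ if $\Psi$ arises from $\Phi$ by erasing bars. A vector $x\in\mathbb{R}^n$ determines an ordered set partition $\Delta(x)$: group the jobs with equal times, and list the groups from earliest to latest. Whether $x$ solves $S$ depends only on $\Delta(x)$, so we may speak of $\Phi$ solving $S$. Let $\chi_S(k)$ be the number of solutions of $S$ in $[k]^n$.

\begin{theorem}[{\cite[Theorem~2.4]{BK}}]
\label{thm:poly}
If $f_i$ ordered set partitions with $i$ blocks solve $S$, then
\[
\chi_S(k)=\sum_{i=1}^n f_i\binom{k}{i}.
\]
Thus $\chi_S$ is a polynomial of degree at most $n$. Each $f_i$ is at most $i!$ times the number of set partitions of $[n]$ into $i$ blocks.
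\end{theorem}

\begin{proof}
If $\Phi$ has $i$ blocks, then choosing $x\in[k]^n$ with $\Delta(x)=\Phi$ amounts to choosing its set of $i$ values. The bound on $f_i$ counts all ordered set partitions with $i$ blocks.
\end{proof}

\section{The allowed configuration and Hilbert series}
\label{sec:hilbert}

If $\Phi$ has $d$ blocks, then $\sigma_\Phi=\{x\in(0,1)^n\mid\Delta(x)=\Phi\}$ is a relatively open $d$-simplex, which we call a \emph{face}. The \emph{allowed configuration} $\Lambda(S)$ consists of the faces $\sigma_\Phi$ for which $\Phi$ solves $S$. The \emph{forbidden configuration} is $\Gamma(S)=\Lambda(\neg S)$.

Let $K$ be a configuration with $f_i$ faces of dimension $i$, and let $q$ be a polynomial of degree at most $n$. With the conventions of~\cite{BK}, their $h$-vectors are the coefficient vectors of the polynomials $h_K$ and $h_q$ given by
\[
\frac{h_K(t)}{(1-t)^{n+1}}=1+\sum_i f_i\Bigl(\frac{t}{1-t}\Bigr)^{i+1},
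\qquad
\frac{h_q(t)}{(1-t)^{n+1}}=1+\sum_{k\ge1}q(k)t^k.
\]

\begin{theorem}[{\cite[Theorem~3.2]{BK}}]
\label{thm:hilbert}
The configurations $\Lambda(S)$ and $\Gamma(S)$ have the same $h$-vectors as $\chi_S(k-1)$ and $(k-1)^n-\chi_S(k-1)$, respectively. That is,
\begin{align*}
1+t\sum_{k\ge0}\chi_S(k)t^k&=\frac{h_{\Lambda(S)}(t)}{(1-t)^{n+1}},\\
1+t\sum_{k\ge0}\bigl(k^n-\chi_S(k)\bigr)t^k&=\frac{h_{\Gamma(S)}(t)}{(1-t)^{n+1}}.
\end{align*}
\end{theorem}

\begin{proof}
For the first identity, combine Theorem~\ref{thm:poly} with $\sum_k\binom{k}{i}t^{k}=t^i/(1-t)^{i+1}$. The second is the first for $\neg S$, since $\chi_{\neg S}(k)=k^n-\chi_S(k)$.
\end{proof}

The case of graph colorings goes back to Steingr\'{\i}msson~\cite{Ste}. The arXiv text of~\cite{BK} has $(k-1)^n$ in place of $k^n$ in the second identity. Taking $S$ always true shows that this is a misprint.

\section{Partitionability and Positivity}
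\label{sec:part}

\subsection{Almost Open Conjunctions and Decision Trees}

In this subsection all variables range over $(0,1)$. The \emph{dimension} of a satisfiable conjunction is that of its solution set, and a disjunction is \emph{disjoint} if no point satisfies two of its terms.

\begin{definition}
A conjunction is \emph{almost open} if it is equivalent to a system consisting of equations $x_i=x_j$, strict inequalities $x_i<x_j$, and at most one weak inequality $x_i\le x_j$.
\end{definition}

In~\cite{BK} the inequalities are also required to define facets, which we will not need. We allow equations in order to cover dimension $d<n$. In that case facets are taken within the affine hull, and the affine hull of a conjunction of comparisons is cut out by equations $x_i=x_j$.

For $\Phi=\Phi_1|\cdots|\Phi_d$ and $D\subseteq[d-1]$, the \emph{half-open $d$-simplex} $\sigma_{\Phi,D}$ is the set of all $x$ that take a constant value $z_r$ on each block $\Phi_r$, where
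\begin{equation}
\label{eq:simplex}
0<z_1\le\cdots\le z_d<1
\quad\text{and}\quad
z_r<z_{r+1}\text{ for }r\in D.
\end{equation}
It is the closure of $\sigma_\Phi$ with some facets removed. If $\Phi^D$ is obtained from $\Phi$ by keeping only the bars at positions in $D$, then $\sigma_{\Phi,D}$ is the union of the faces $\sigma_\Psi$ with $\Phi^D\le\Psi\le\Phi$. We call $\Lambda(S)$ \emph{partitionable of dimension $d$} if the solution set of $S$ is a disjoint union of half-open $d$-simplices. Equivalently, its face poset is a disjoint union of intervals whose top elements have dimension $d$. Such a configuration is automatically pure.

\begin{theorem}[{\cite[Theorem~4.2]{BK}}]
\label{thm:main}
Let $S$ be equivalent to a disjoint disjunction of almost open conjunctions of dimension $d$. Then $\Lambda(S)$ is partitionable of dimension $d$.
\end{theorem}

Partitions of disjoint sets combine to a partition of their union, so it is enough to treat one conjunction.

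\begin{lemma}
\label{lem:main}
The solution set of an almost open conjunction $C$ of dimension $d$ is a disjoint union of half-open $d$-simplices.
\end{lemma}

\begin{proof}
The equations of $C$ group the jobs into blocks $B_1,\ldots,B_m$, which are singletons if there are no equations. Write $y_i$ for the common time of the jobs in $B_i$, so that $C$ becomes a system of inequalities on $y\in(0,1)^m$. If the weak inequality follows from the strict ones, delete it. Now some point $p$ satisfies all the strict inequalities and violates the weak one, if there still is one. Number the blocks so that $p_1\ge\cdots\ge p_m$.

A strict inequality $y_i<y_j$ of $C$ has $p_i<p_j$, hence $i>j$. The weak inequality $y_i\le y_j$ has $p_i>p_j$, hence $i<j$. In both cases the inequality says exactly that
\[
(y_i,i)<(y_j,j)\quad\text{in lexicographic order.}
\]
So the truth of $C$ at $y$ depends only on the permutation $\pi$ that sorts these $m$ distinct pairs, $(y_{\pi_1},\pi_1)<\cdots<(y_{\pi_m},\pi_m)$. The solution set is therefore a disjoint union of fibers of the map $y\mapsto\pi$. The fiber over $\pi$ is given by
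\[
0<y_{\pi_1}\le\cdots\le y_{\pi_m}<1
\quad\text{and}\quad
y_{\pi_r}<y_{\pi_{r+1}}\text{ whenever }\pi_r>\pi_{r+1}.
\]
This is the half-open $m$-simplex $\sigma_{\Phi,D}$ with $\Phi=B_{\pi_1}|\cdots|B_{\pi_m}$ and $D=\{r\mid\pi_r>\pi_{r+1}\}$. Comparing dimensions gives $m=d$.
\end{proof}

This proves Theorem~\ref{thm:main}. The original argument also begins with a point beyond the closed facet. There the point becomes a new vertex, and the enlarged triangulation is shown to be regular and lifted to a polytope. A line shelling~\cite{BM} is then arranged to meet the new simplices first, and is finally reversed and truncated. Here the point serves only to number the jobs, and none of those steps is needed.

Three other lines of work are close. Köppe and Verdoolaege~\cite{KV} make the cells of a subdivision half-open by moving points slightly in a generic direction. Breaking ties is the combinatorial form of such a move, and it needs no subdivision as input and no limiting argument. McNamara~\cite[Section~2]{McN} notes that a pattern of strict and weak edges on a Hasse diagram comes from a labeling exactly when an associated digraph is acyclic. The point $p$ gives the labeling without forming the poset or examining cycles. White~\cite{White} obtains positivity for certain systems of strict and weak constraints through relative Cohen--Macaulay complexes.

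\begin{example}[A cell from~\cite{BK}]
\label{ex:cell}
The cell $C_2$ of the decision tree in~\cite[Section~4.1]{BK} is equivalent to
\[
(x_1<x_4<x_2)\wedge(x_1<x_3\le x_2).
\]
A point with $p_1<p_4<p_2<p_3$ violates only the weak inequality, so ties are broken in the order $3,2,4,1$. The partition consists of
\[
x_1<x_3\le x_4<x_2
\quad\text{and}\quad
x_1<x_4<x_3\le x_2.
\]
\end{example}

\begin{example}[Two weak inequalities]
Weakening one more inequality gives $(x_1<x_4<x_2)\wedge(x_1\le x_3\le x_2)$. No point satisfies the strict inequalities and violates both weak ones, and the conclusion of the lemma fails. Indeed, there are two allowed faces of dimension $4$, three of dimension $3$, and no others. An interval of allowed faces thus has at most two elements, and two intervals cannot cover five faces. Compare~\cite[Example~2.7]{McN}.
\end{example}

A \emph{decision tree} is a nested if-then-else formula whose tests are single inequalities and whose leaves are conjunctions of inequalities, strict or weak. The \emph{cell} of a leaf is the conjunction of that leaf with the test outcomes leading to it.

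\begin{corollary}[{\cite[Corollary~4.4]{BK}}]
\label{cor:tree}
Let $S$ be a decision tree, or a disjoint disjunction of decision trees, whose non-empty cells are almost open of dimension $d$. Then $\Lambda(S)$ is partitionable of dimension $d$.
\end{corollary}

\begin{proof}
Each point reaches exactly one leaf of each tree. Hence $S$ is the disjoint disjunction of the non-empty cells, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Fundamental Expansions}

Let $u_1,u_2,\ldots$ be non-commuting variables. Let $\ncM_\Phi$ be the sum of the monomials $u_{a_1}\cdots u_{a_n}$ over all positive integer vectors $a$ with $\Delta(a)=\Phi$, and put
\[
\ncS_S=\sum_{\Phi\text{ solves }S}\ncM_\Phi,
\qquad
\ncL_{(\Phi';\Phi)}=\sum_{\Phi'\le\Psi\le\Phi}\ncM_\Psi
\quad\text{for }\Phi'\le\Phi.
\]
The $\ncL_{(\Phi';\Phi)}$ in which $\Phi$ has $n$ blocks form the \emph{fundamental generating system} of~\cite{BK}. Letting the variables commute turns $\ncS_S$ into the \emph{scheduling quasisymmetric function}. For $D\subseteq[n-1]$, Gessel's fundamental function~\cite{Gessel} is $L_D=\sum u_{z_1}\cdots u_{z_n}$ in commuting variables, summed over the integers $1\le z_1\le\cdots\le z_n$ with $z_r<z_{r+1}$ for $r\in D$. Finally, the \emph{$h^*$-vector} of a polynomial of degree $d$ lists its coefficients in the basis $\binom{k+d-j}{d}$, $0\le j\le d$.

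\begin{theorem}[{cf.\ \cite[Theorem~4.6]{BK}}]
\label{thm:pos}
Let $\Lambda(S)$ be partitioned into the half-open $d$-simplices $\sigma_{\Phi,D}$ with $(\Phi,D)\in\mathcal{P}$. Then
\[
\ncS_S=\sum_{(\Phi,D)\in\mathcal{P}}\ncL_{(\Phi^D;\Phi)},
\qquad
\chi_S(k)=\sum_{(\Phi,D)\in\mathcal{P}}\binom{k+d-1-|D|}{d}.
\]
If $d=n$, then the scheduling quasisymmetric function is $\sum_{(\Phi,D)\in\mathcal{P}}L_D$.

Conversely, if $\ncS_S$ is a sum of members of the fundamental generating system, then $\Lambda(S)$ is partitionable of dimension $n$.
\end{theorem}

\begin{proof}
The $\ncM_\Psi$ are linearly independent. So the first identity holds if and only if the intervals $[\Phi^D,\Phi]$ partition the set of ordered set partitions solving $S$. This proves that identity and the converse.

The positive integer vectors $a$ with $\Delta(a)\in[\Phi^D,\Phi]$ correspond to the integer sequences $1\le z_1\le\cdots\le z_d$ that increase strictly at the positions in $D$. If $d=n$, their commutative monomials sum to $L_D$. For any $d$, subtract from $z_r$ the number of elements of $D$ smaller than $r$. This matches the sequences having $z_d\le k$ with the weakly increasing sequences of $d$ positive integers at most $k-|D|$, and there are $\binom{k+d-1-|D|}{d}$ of these.
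\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary~4.7]{BK}}]
Let $S$ be as in Theorem~\ref{thm:main} or Corollary~\ref{cor:tree}. Then the entry $h^*_j$ of the $h^*$-vector of $\chi_S$ is non-negative: it counts, over all conjunctions, the sorting permutations of solutions that have $j-1$ descents. If $d=n$, then $\ncS_S$ has an expansion in the fundamental generating system with coefficients $0$ and $1$, and the scheduling quasisymmetric function is $L$-positive.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pos} to the simplices constructed in Lemma~\ref{lem:main}.
\end{proof}

The condition $d=n$ is implicit in the proof of~\cite[Theorem~4.6]{BK}, and $L$-positivity can fail without it. For $n=2$, the problem $x_1=x_2$ has a single allowed face and quasisymmetric function $L_\emptyset-L_{\{1\}}$.

\end{document}
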